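# Rigid limit for hypermultiplets at general infinite distance boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rigid limit of the D-instanton corrected hypermultiplet moduli space at every infinite distance boundary whose nilpotent orbit is non-degenerate. The boundary need not lie at large volume, and the moduli may diverge at unrelated rates. At fixed weak string coupling, and under standard conditions on the light BPS spectrum, we prove that the rescaled quaternion-Kähler metric converges with all derivatives to the product of a flat space and a hyperkähler manifold. The error is $O(y_{\min}^{-1/2})$, where $y_{\min}$ is the smallest divergent modulus. The hyperkähler factor is determined by the monodromy invariant charges and includes mutually non-local instantons. At large volume, the result covers the limits associated with six-dimensional and little string theories as well as the known five-dimensional ones.

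## 1. Introduction

Decoupling gravity from a Calabi–Yau (CY) compactification turns exact statements about string theory into exact statements about field theory. For vector multiplets this is a question about periods, because their moduli space receives no $g_s$-corrections. The hypermultiplet (HM) moduli space $\mathcal M_H$ is harder. Its quaternion-Kähler (QK) metric is corrected by D-instantons, some of which survive in the hyperkähler (HK) metric expected in the limit.

This limit was first understood for the conifold [1] and for an elliptically fibered CY [2]. The most general result known to us is due to Alexandrov, Banerjee and Longhi [3]. They send a set of Kähler moduli of type IIB string theory to infinity and obtain an HK manifold $\mathcal M'_H$ of the type constructed by Gaiotto, Moore and Neitzke [4]. They describe it as an HK quotient of the Swann bundle and interpret it as the moduli space of a five-dimensional gauge theory on a torus. Their analysis has three restrictions:

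- The boundary lies at large volume.
- All divergent moduli are proportional to one scale $\Lambda$, and the CY volume grows as $\Lambda^3$.
- The limit is a prescription applied to a formal instanton series: fields with divergent kinetic terms are frozen, and those with vanishing kinetic terms are dropped.

The vector multiplet side has since advanced considerably. Rigid sectors were related to curvature divergences in [5]. Limits in which the volume grows as $\Lambda^2$ or $\Lambda$ were related to six-dimensional and little string theories in [6]. Building on asymptotic Hodge theory as used in [7], the papers [8] propose decoupling criteria at general boundaries in terms of monodromy. Our choice of rigid sector is close to theirs, but these works do not treat the QK metric or its instantons.

On the HM side, [9] asks a different question, namely whether instantons obstruct classical infinite distance limits. The corrected QK metric was constructed rigorously for mutually local charges in [10]. Rigorous work on the integral equation of [4] includes [11, 12], and [12] names the possible density of BPS rays as an obstacle.

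In this paper we remove the three restrictions. Let $y^A$ be the divergent moduli, $r$ the four-dimensional dilaton and $4n$ the dimension of $\mathcal M_H$. Around a point $p$ approaching the boundary, we prove that

$$2r(p)\,g_H=g'+g_{\mathbb R^{4(n-n')}}+O(\eta),\qquad \eta=(\min_A y^A)^{-1/2},\tag{1.1}$$

where $g'$ is an HK metric of dimension $4n'$. No field is frozen by hand, and the estimate is uniform in the ratios $y^A/y^B$.

The proof rests on one estimate. In the rescaled metric, all directions of the special Kähler base transverse to the rigid sector extend over a distance at least of order $1/\eta$. The Schwarz lemma then forces the couplings to be almost constant along them. We also solve the integral equation locally for mutually non-local charges with possibly dense rays, so that (1.1) concerns actual metrics.

Section 2 defines the limit and states the result with its hypotheses. Section 3 specializes it to large volume. There we also answer a question raised in [3], on how their criterion for a non-trivial limit is related to CY singularities. Section 4 concludes. The proofs are in three appendices, on special geometry (A), the D-instanton corrected metric (B) and the evaluation of the limit (C).

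## 2. Rigid limit

We use the symplectic covariant type IIA variables. Let $\Gamma$ be the charge lattice of rank $2n$, with pairing $\langle\,,\rangle$, and let $V=\Gamma\otimes\mathbb R$. The fields are the NS-axion, the RR-fields $\theta\in V$, and the period vector

$$Z=\tfrac{\tau_2}{2}\,(X^\Lambda,F_\Lambda)\in V_{\mathbb C},\qquad i\langle Z,\bar Z\rangle>0,$$

whose overall scale contains $\tau_2=1/g_s$. We write $Z_\gamma=\langle\gamma,Z\rangle$ and $\theta_\gamma=\langle\gamma,\theta\rangle$.

The vector $Z$ sweeps out a Lagrangian cone $\mathcal L$. The line $F^3=\mathbb CZ$ and the tangent space $F^2=T_Z\mathcal L$ define a polarized variation of Hodge structure of weight three. Throughout, we work on the cover on which the axions are not periodically identified.

### 2.1 Definition

Consider an intersection of $k\ge1$ boundary divisors with unipotent monodromies $e^{N_A}$. By the nilpotent orbit theorem [13],

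$$Z=e^{z^AN_A}\,a(s,q),\qquad q^A=e^{2\pi iz^A},\qquad y^A=\operatorname{Im}z^A,\tag{2.1}$$

with $a$ holomorphic at $q=0$. Here $s\in\mathbb C^{n-k}$ comprises the remaining moduli and the overall scale. The limit is $y^A\to\infty$ for all $A$, at fixed $s=s_*$. We set $a_*=a(s_*,0)$ and assume that the nilpotent orbit is non-degenerate:

**(R)** The $n$ vectors $N_Aa$ and $\partial a/\partial s^j$ are linearly independent at $(s_*,0)$.

In particular $N_Aa_*\neq0$, which is the usual infinite distance condition. Condition (R) holds at all the large volume boundaries of section 3. It excludes boundaries where exponentially small terms are needed to make the metric non-degenerate [8, 14].

We define the light charges, the flavor charges and the rank by

$$V_{\rm rig}=\bigcap_A\ker N_A,\qquad V_{\rm f}=V_{\rm rig}\cap V_{\rm rig}^\perp,\qquad 2n'=\dim V_{\rm rig}/V_{\rm f},\tag{2.2}$$

and put $\Gamma_{\rm rig}=\Gamma\cap V_{\rm rig}$. These are exactly the charges whose central charge is bounded near the boundary point (§A.2). We call the restrictions of $Z$ and $\theta$ to $\Gamma_{\rm rig}$ the *light data*.

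Finally, fix a complement $P$ of $V_{\rm f}$ in $V_{\rm rig}$. Then $V=P\oplus P^\perp$, and we denote the projection onto $P$ by $\operatorname{pr}$.

### 2.2 Special geometry

Two classical statements underlie the result. Both are proved in appendix A.

First, let $\mathcal B$ be the subset of the boundary $q=0$ on which the flavor central charges take the same values as at $s_*$. Near $s_*$ it is a manifold of dimension $n'$, and $\operatorname{pr}a$ immerses it in $P_{\mathbb C}$ as a positive Lagrangian submanifold. Thus $\mathcal B$ is rigid special Kähler. We choose a basis $e_I$ of its tangent space at $s_*$ with $\langle e_I,\bar e_J\rangle=i\delta_{IJ}$. As coordinates on $\mathcal B$ we use the components $x^I$ of $\operatorname{pr}(a-a_*)$ along $e_I$, and we write $a(x)$ for the restriction of $a$ to $\mathcal B$.

From now on we take $s=(x,m)$ and $s_*=0$. Here $x$ is defined by the same formula for $q\ne0$, and $m$ consists of $n-k-n'$ independent flavor central charges minus their values at $a_*$.

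Second, let $p$ be a point with $s=0$, $|\operatorname{Re}z^A|\le1$ and small $\eta$, and let $|\cdot|$ be the Hodge norm at $p$. There are vectors $f_j\in P^\perp_{\mathbb C}$ of bounded norm, $j=0,\dots,n-n'-1$, with

$$\langle f_j,f_l\rangle=0,\qquad\langle f_j,\bar f_l\rangle=i\epsilon_j\delta_{jl},\qquad \epsilon=(-1,1,\dots,1),\tag{2.3}$$

$$Z(p)=|Z(p)|\,\big(f_0+O(\eta)\big),\qquad |Z(p)|\ge c/\eta.\tag{2.4}$$

The cone $\mathcal L$ has holomorphic coordinates $(x,\xi)$ on the region $|x|<\rho$, $|\xi|<c/\eta$. For bounded $\xi$ they satisfy

$$Z-Z(p)=\operatorname{pr}\big(a(x)-a_*\big)+\xi^jf_j+O(\eta),\qquad m=O(\eta),\qquad q=O(\eta).\tag{2.5}$$

Here and below, $c$, $C$, $\rho$ and the constants implied by $O(\cdot)$ do not depend on $p$.

### 2.3 D-instanton corrected HM metric

As in [3], we keep the one-loop correction and all D-instantons with charges in $\Gamma_{\rm rig}$. We omit NS5-instantons and the remaining D-instantons, whose actions are unbounded at the boundary. This truncation is part of the definition of $g_H$. The former are only partly known, and the sum over the latter diverges [15]. The periods are kept exact.

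Fix a norm on $V_{\rm rig}$ such that $\|\gamma\|\ge1$ for non-zero charges. Let $\Omega(\gamma)=\Omega(-\gamma)$ be the BPS indices at the boundary point, and let $\ell_\gamma=\{t:\langle\gamma,a_*\rangle/t\in i\mathbb R^-\}$ be the BPS rays. We assume:

**(B)** Light charges with $\Omega(\gamma)\neq0$ obey $|\langle\gamma,a_*\rangle|\ge\mu\|\gamma\|$ and $|\Omega(\gamma)|\le Ce^{b\|\gamma\|}$, for some $\mu,b>0$. Two such charges with $\langle\gamma,\gamma'\rangle\ne0$ have distinct rays.

These are the support property [16], the convergence condition of [17], and the requirement that the point is not on a wall. The rays may be dense. Note that $\mu$ is proportional to $\tau_2$.

With the notation

$$\int_\gamma=\frac{\Omega(\gamma)}{8\pi^2}\int_{\ell_\gamma}\frac{dt'}{t'},\qquad G(t,t')=\frac{t+t'}{t-t'},$$

the Darboux coordinates $\Xi(t)\in V_{\mathbb C}$ on the twistor space satisfy [4, 18]

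$$\Xi(t)=\theta+\frac Zt-\bar Zt+\sum_{\gamma\in\Gamma_{\rm rig}}\gamma\int_\gamma G(t,t')L_\gamma(t'),\qquad L_\gamma=\log\big(1-\sigma_\gamma e^{-2\pi i\langle\gamma,\Xi\rangle}\big),\tag{2.6}$$

where $\sigma_\gamma$ is the quadratic refinement. We keep the rays and the indices fixed as $Z$ varies, and take this as the local definition of the metric. The version with moving rays is related to it by the wall-crossing argument of [4].

In appendix B we solve (2.6) for large $\mu$ and show that, at fixed $t$,

$$-\tfrac12\langle d\Xi\wedge d\Xi\rangle=t^{-1}\omega_++\omega_3-t\,\bar\omega_+,\tag{2.7}$$

where, with $J=\sum_\gamma\gamma\int_\gamma L_\gamma$,

$$\begin{aligned}\omega_+&=-\langle dZ\wedge d\theta\rangle-\sum_\gamma\int_\gamma dZ_\gamma\wedge dL_\gamma,\\ \omega_3&=\langle dZ\wedge d\bar Z\rangle-\tfrac12\langle d\theta\wedge d\theta\rangle-\tfrac12\langle dJ\wedge dJ\rangle-\sum_\gamma\int_\gamma\Big(\frac{dZ_\gamma}{t'}+t'd\bar Z_\gamma\Big)\wedge dL_\gamma.\end{aligned}\tag{2.8}$$

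The instanton terms depend only on the light data. Put $\omega_1+i\omega_2=2\omega_+$. Wherever $\omega_+^n\wedge\bar\omega_+^n\ne0$, the three forms $\omega_a$ define a pseudo-HK metric $g$ on $\mathcal L\times V$.

The HM metric is the image of $g$ under the HK/QK correspondence [19]. Let $R$ generate the rotation $Z\mapsto e^{2i\alpha}Z$. The dilaton is fixed by $8\,dr=\iota_R\omega_3$, so that

$$r=\tfrac i4\langle Z,\bar Z\rangle+r_1.\tag{2.9}$$

Here $r_1$ is a smooth function of the light data, and it includes the one-loop constant. Let $\beta$ be any local primitive of $\omega_3$, and put $R^\flat=g(R,\cdot)$ and $\varrho=-8r-\frac12g(R,R)$. By [20, Theorem 2], the formula

$$2r\,g_H=g+\frac2\varrho\Big(\beta-\frac12R^\flat\Big)^2+\frac1{4r}\Big(\beta^2+\frac14\sum_{a=1}^3(\iota_R\omega_a)^2\Big)\tag{2.10}$$

defines a possibly indefinite QK metric wherever $g(R,R)$, $r$, $\varrho$ and $8r+\beta(R)$ are non-zero. In the notation of that theorem, $f=-8r$ and $\theta_1^P=d\sigma+\beta$, and the transversal hypersurface is $\sigma=0$. A change of $\beta$ is a change of chart on $\mathcal M_H$.

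### 2.4 The limit

Fix the values $\theta_{*\gamma}$ of the light RR-fields. We define $\mathcal M'_H=\mathcal B\times P$, with coordinates $(x,\vartheta)$. Its forms $\omega'_a$ are given by (2.8), with $(Z,\theta)$ replaced by $(\operatorname{pr}a(x),\vartheta)$ in the classical terms and with light data

$$Z_\gamma=\langle\gamma,a(x)\rangle,\qquad\theta_\gamma=\theta_{*\gamma}+\langle\gamma,\vartheta\rangle.\tag{2.11}$$

This is the construction of [4] with Coulomb branch $\mathcal B$, charge lattice $\Gamma_{\rm rig}$ and flavor lattice $\Gamma\cap V_{\rm f}$.

**Theorem.** *Assume (R) and (B), and fix $\tau_2$ above a threshold that depends only on the light sector. There is $\rho>0$ such that the following holds.*

1. *For $|x|<\rho$ the forms $\omega'_a$ define a positive definite HK metric $g'$.*

2. *Fix $L>0$ and $\nu\in\mathbb N$. Let $p\in\mathcal M_H$ be any point with $s=0$, $|\operatorname{Re}z^A|\le1$, light RR-fields $\theta_{*\gamma}$, and $\eta=(\min_Ay^A)^{-1/2}$ small enough. Then $p$ is the center of a chart $(x,\vartheta,\xi,\chi)$, with $|x|<\rho$ and $|\vartheta|,|\xi|,|\chi|<L$, on which $g_H$ is a positive definite QK metric and*

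$$\Big\|\,2r(p)\,g_H-g'-2\sum_{j=0}^{n-n'-1}\big(|d\xi^j|^2+|d\chi^j|^2\big)\Big\|_{C^\nu}\le C_{L,\nu}\,\eta.\tag{2.12}$$

The proof is completed in appendix C.

### 2.5 Geometric interpretation

The limit does not depend on the hierarchy among the $y^A$, nor on the remaining RR-fields. Since derivatives converge, so does the curvature:

$$|{\rm Riem}(g_H)|(p)=2r(p)\,\big(|{\rm Riem}(g')|(0)+O(\eta)\big).$$

Thus the HM curvature diverges like $r$ whenever the rigid metric is curved at the chosen point. This is a counterpart, with D-instantons included, of the relation found in [5] for vector multiplets.

The flat factor accounts for the fields removed in [3]. A field with a divergent kinetic term changes by a vanishing amount across the chart, and so appears frozen. An axion with a vanishing kinetic term covers its period more and more times across the chart, so its circle collapses when the periodicity is restored.

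## 3. Large volume limits

### 3.1 Rank and singularities

Consider type IIB string theory on a projective CY threefold $\mathfrak Y$ with $h^{1,0}=0$. Choose linearly independent integral nef classes $v_A$, and add $z^Av_A$ to the complexified Kähler class, in a region where the worldsheet instanton series converges. Then $V=H^{\rm even}(\mathfrak Y,\mathbb R)$ and $N_A$ is the cup product with $v_A$. Condition (R) holds, because the components $X^\Lambda$ of the $n$ vectors in (R) are already independent.

Let $K=\{D\in H^2:D\cdot v_A=0\text{ in }H^4\text{ for all }A\}$. This is the common kernel of the matrices $\kappa_{abc}v_A^c$ introduced in [3]. The space $V_{\rm rig}$ is the sum of $K$, the curve classes orthogonal to all $v_A$, and $H^6$. Hence

$$n'=\dim K-\dim\big(K\cap\operatorname{span}(v_A)\big).\tag{3.1}$$

Put $v=\sum_Av_A$ and let $w$ be the largest power with $v^w\neq0$, so that the volume grows as $\Lambda^w$ along $\Lambda v$. For $w=3$ and a single scale, the data (2.11) are those of [3], and $g'$ is $2\sqrt{\tau_2}$ times their metric. The rank is given by the following three statements.

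**(i)** *One has $n'=\dim K$ for $w=2,3$, and $n'=\dim K-1$ for $w=1$.*

For an ample class $h$, the form $(D,D')=D\cdot D'\cdot h$ has Lorentzian signature. A class $D\in K\cap\operatorname{span}(v_A)$ satisfies $(D,D)=(D,v)=0$. If $w\ge2$, then $(v,v)>0$ and so $D=0$. If $w=1$, the non-negative numbers $(v_A,v_B)$ sum to zero and therefore all vanish. This forces $k=1$, and $v^2=0$ gives $v\in K$.

**(ii)** *For $w=3$, let $\varphi:\mathfrak Y\to\bar{\mathfrak Y}$ be the birational contraction defined by $v$. Then $n'$ is the number of prime divisors contracted to points. In particular, $n'>0$ if and only if $\bar{\mathfrak Y}$ has a singular point that is not compound Du Val.*

The contraction exists by the base point free theorem [21]. If a divisor is contracted to a point, then $v$ vanishes on all its curves. So does each nef class $v_A$, and the divisor lies in $K$.

Conversely, $K$ is spanned by integral classes. Take such a class $D$, and let $S$ be a general member of a large multiple of $v$. On $S$ we have $D^2=D\cdot v=0$ and $v^2>0$, so $D|_S$ is numerically trivial by the Hodge index theorem. It is torsion, since $H^1(S,\mathcal O_S)=0$ by Kawamata–Viehweg vanishing.

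For a general member $S$ of a big and base point free linear system on a smooth projective threefold, the kernel of $\operatorname{Pic}\mathfrak Y\to\operatorname{Pic}S$ is freely generated by the prime divisors contracted to points [22, Theorem 2]. These divisors therefore form a basis of $K$. Finally, $\varphi$ is a crepant resolution, and a Gorenstein canonical threefold point is compound Du Val exactly when no crepant divisor lies over it [21, §5.3].

This answers the question of [3] mentioned in the introduction. The link between the kernel and divisors shrinking to points also appears in the physical analysis of [5, 6].

**(iii)** *If $v$ is the fiber class of a K3 fibration whose reducible fibers have $c_1,c_2,\dots$ components, then $n'=\sum_i(c_i-1)$.*

By the Hodge index theorem, an integral class in $K$ is trivial on every smooth fiber, so it is represented by a vertical divisor. Conversely, all fiber components lie in $K$. By Zariski's lemma, applied on a general ample surface, the only relations among them equate whole fibers. Hence $\dim K=1+\sum_i(c_i-1)$.

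### 3.2 The new limits

The prescription of [3] does not extend unchanged to $w<3$. In the rescaled metric, the kinetic term of the modulus along $v$ scales as $\Lambda^{w-2}$. It is finite for $w=2$ and vanishes for $w=1$, so this modulus is not frozen.

For $w=1$ the HK quotient also degenerates. Here $N^2=0$, and the RR shifts preserving the light data form the space $V_{\rm f}=\operatorname{im}N$ of dimension $n-n'$. Their holomorphic moment maps are the flavor central charges. By §2.2 these have rank only $n-n'-1$ on the boundary. The theorem applies nevertheless.

### 3.3 Example: elliptic fibrations over del Pezzo surfaces

Take the smooth elliptic fibration over $dP_d$, $1\le d\le8$, studied in [3]. Its second cohomology is spanned by the base classes $H,E_1,\dots,E_d$ and one further nef class $\omega_e$. For base classes $B$, $B'$, $B''$ one has $\omega_e\cdot B\cdot B'=B\cdot B'$ and $B\cdot B'\cdot B''=0$.

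Suppose that all $v_A$ come from the base, and let $D=\lambda\omega_e+B\in K$. Intersecting $D\cdot v_A$ with an ample base class gives $\lambda=0$. Intersecting it with $\omega_e$ then gives $B\cdot v_A=0$. Thus $K$ is the orthogonal complement of the $v_A$ in $H^2(dP_d)$, and (i) yields the last three rows of the table. Only the first row is covered by [3].

| $v_A$ | $w$ | $n'$ | expected field theory |
|---|---|---|---|
| $\omega_e$ | 3 | $1$ | 5d theory on $T^2$ |
| $H$ | 2 | $d$ | E-string theories on $T^3$ |
| $H,\ H-E_1$, at any rates | 2 | $d-1$ | E-string theories on $T^3$ |
| $H-E_1$ | 1 | $d-1$ | little string theories on $T^3$ |

The last column combines the duality chain of [2, 3] with the dictionary of [6]. It is a physical expectation and is not part of what we prove.

## 4. Conclusions

We have shown that the HM metric has a rigid limit at every infinite distance boundary satisfying (R) and (B). The limit is a smooth convergence of metrics with a uniform error bound, and it depends only on the monodromy invariant sector.

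Several things are not established. The result is local on the Coulomb branch and requires weak, although fixed, string coupling. Condition (B) is an assumption on the spectrum. Away from walls it holds for every finite set of charges with non-zero central charges, but we have not verified it for the full light spectrum of a particular compact CY. Instantons outside $\Gamma_{\rm rig}$ are omitted, as in [3], and boundaries violating (R) are not treated.

A global version would be most interesting for $w=1$. Coulomb branches of little string theories on $T^3$ are expected to be compact, with K3 as the basic example [23]. Extending (2.12) across the singular fibers could then exhibit K3 metrics as limits of HM moduli spaces.

## A. Special geometry near the boundary

### A.1 Input from Hodge theory

We center monodromy weight filtrations at zero, so that $\ker N^{j+1}\subset W_j(N)$ and $NW_j\subset W_{j-2}$. We use three standard results.

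**(H1)** [13, 24] For each $s$, the limiting filtration $F$ and $W=W(\sum_AN_A)$ form a mixed Hodge structure, with $\operatorname{Gr}_l^W$ of weight $l+3$. The $N_A$ are morphisms of type $(-1,-1)$. One has $W_0\perp W_{-1}$, and the pairing polarizes the image of $\ker\sum_AN_A$ in $\operatorname{Gr}^W_0$. For large $y$, $e^{z^AN_A}F$ is a pure Hodge structure. Morphisms of mixed Hodge structures are strict for $F$.

**(H2)** [24, Theorem 5.21], [25] Suppose $y^1\ge\dots\ge y^k\gg1$, $|\operatorname{Re}z^A|\le1$ and $s=s_*$. If a fixed vector $\gamma$ lies in $W_{l_i}(N_1+\dots+N_i)$ for each $i$, then

$$|\gamma|^2\le C\prod_{i=1}^k(y^i/y^{i+1})^{l_i},\qquad y^{k+1}=1.$$

**(H3)** [13, §3] A period map on a polydisc is Lipschitz from the Poincaré metric to the invariant metric of the period domain. The constant depends only on the dimensions.

### A.2 The rigid sector

In this subsection $q=0$, $s$ is near $s_*$, and $F$ is the limiting filtration.

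The space $V_{\rm rig}$ is a mixed Hodge substructure contained in $W_0$. By (H1), its graded piece $\operatorname{Gr}_0^W$ is a substructure of a polarized Hodge structure, so the pairing is non-degenerate on it. Hence $V_{\rm f}=V_{\rm rig}\cap W_{-1}$, and $P\cong V_{\rm rig}/V_{\rm f}$ is polarized of weight three. Since $a\notin V_{\rm rig}\otimes\mathbb C$, it has only types $(2,1)$ and $(1,2)$.

Put $\mathcal I=\sum_A\operatorname{im}N_A=V_{\rm rig}^\perp$ and $\mathcal N=\operatorname{span}(N_Aa)$. By (R) and Griffiths transversality, the tangent space of the boundary is $F^2/\mathcal N$. Strictness, together with $F^3=\mathbb Ca$, gives

$$F^2\cap\mathcal I=\mathcal N,\qquad F^2\cap(V_{\rm rig}+\mathcal I)=F^2V_{\rm rig}+\mathcal N.\tag{A.1}$$

Now $V_{\rm f}^\perp=V_{\rm rig}+\mathcal I$. By (A.1), the common kernel of the differentials of the flavor central charges is therefore

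$$(F^2V_{\rm rig}+\mathcal N)/\mathcal N\cong F^2V_{\rm rig}/F^2V_{\rm f}=P^{2,1}.$$

The isomorphism is $\operatorname{pr}$, because $\mathcal I\subset P^\perp$. This kernel has constant dimension $n'$. Hence $\mathcal B$ is smooth, and $\operatorname{pr}a$ immerses it with the positive Lagrangian tangent space $P^{2,1}$. It also follows that $(x,m,q)$ are coordinates near the boundary point. This proves the first statement of §2.2.

For $\gamma\in V_{\rm rig}$, the central charge $Z_\gamma=\langle\gamma,a(s,q)\rangle$ is bounded. Conversely, suppose $\gamma$ is real and $Z_\gamma$ is bounded near the boundary point. Then the polynomial $\langle\gamma,e^{z^AN_A}a(s,0)\rangle$ is independent of $z$ for all $s$. Differentiating twice and using (R), we find that each $N_B\gamma$ is orthogonal to $e^{z^AN_A}F^2$. Being real, it is also orthogonal to the conjugate space, so it vanishes.

### A.3 The basic estimate

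From here on $y^A$ denotes the value at $p$, and we relabel so that $y^1\ge\dots\ge y^k$. Fixed vectors obey, by (H2),

$$|\gamma|\le C\quad(\gamma\in V_{\rm rig}),\qquad|\gamma|\le C\eta\quad(\gamma\in V_{\rm f}).\tag{A.2}$$

To control the $z^A$, consider $U_A=\sum_{B\ne A}\operatorname{im}N_B+\operatorname{im}N_A^2$. By strictness and $F^4=0$, the intersection of $U_A$ with the limiting $F^2$ at $s_*$ is spanned by the $N_Ba_*$ with $B\neq A$. So (R) implies $N_Aa_*\notin U_A$, and there is $\delta_A\in V_{\mathbb C}$ with

$$N_B\delta_A=0\ \ (B\ne A),\qquad N_A^2\delta_A=0,\qquad\langle\delta_A,N_Aa_*\rangle=1.$$

Apply (H2) with $l_i=0$ for $i<A$. For $i\ge A$ we may take $l_i=1$ for $\delta_A$ and $l_i=-1$ for $N_A\delta_A$. This gives

$$|\delta_A|\le C(y^A)^{1/2},\qquad|N_A\delta_A|\le C(y^A)^{-1/2}.\tag{A.3}$$

Since $\langle\delta_A,N_AZ(p)\rangle\to1$, the second bound implies $|Z(p)|\ge c/\eta$.

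Introduce the coordinates

$$u=\big(m,\ (z^A-z^A(p))/y^A\big)\in\mathbb C^{n-n'},$$

and work on a small polydisc in $(x,u)$ whose size does not depend on $p$. The functions $x$ and $m$ are light and flavor central charges, up to constants. So (A.2) gives $|dx|\le C|dZ|$ and $|dm|\le C\eta|dZ|$ on every tangent vector.

Next, (2.1) gives the exact identities (with no sum over $A$)

$$\langle\delta_A,Z\rangle=\langle\delta_A,a\rangle+z^A\langle\delta_A,N_AZ\rangle,\qquad\langle\delta_A,N_AZ\rangle=\langle\delta_A,N_Aa\rangle.$$

Differentiating the first one, we obtain

$$\langle\delta_A,N_Aa\rangle\,dz^A=\langle\delta_A+z^AN_A\delta_A,dZ\rangle-\langle\delta_A,da\rangle.$$

The coefficient on the left is close to 1. By (A.3), and because $a$ is holomorphic in $(s,q)$,

$$|dz^A|\le C(y^A)^{1/2}|dZ|+C\sum_Be^{-\pi y^B}|dz^B|.$$

Divide by $(y^A)^{1/2}$ and sum over $A$. For small $\eta$ the last term can be absorbed in the left side, so $|dz^A|\le C(y^A)^{1/2}|dZ|$. Therefore

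$$|du|+|dq|\le C\eta\,|dZ|.\tag{A.4}$$

In particular $dZ$ is injective, and its image is all of $F^2$. Here and below $F^2$ is the Hodge filtration at finite $z$.

### A.4 Adapted coordinates

The vector $\operatorname{pr}Z=\operatorname{pr}a$ is holomorphic in $(x,m,q)$. By (A.4), every $X\in F^2$ at $p$ satisfies

$$\operatorname{pr}X=dx^I(X)\,e_I+O(\eta)|X|.$$

Thus $\langle e_I,X\rangle=O(\eta)|X|$. Also $\langle\bar e_I,Z(p)\rangle=O(1)=O(\eta)|Z(p)|$. Together these show that $e_I$ lies within $O(\eta)$ of $H^{2,1}$ at $p$.

The $e_I$ are therefore within $O(\eta)$ of an orthonormal system in $H^{2,1}$. Complete that system to an orthonormal basis of $F^2$ by vectors $f_j$, with $f_0=Z(p)/|Z(p)|$. Their pairings with $P$ are $O(\eta)$, so projecting them to $P^\perp_{\mathbb C}$ changes them by $O(\eta)$. Symplectic Gram–Schmidt then restores (2.3) exactly, with a further change of $O(\eta)$. This proves (2.3) and (2.4).

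Let $\xi^j$ be the components of $Z-Z(p)$ along $f_j$ in the basis $(e,f,\bar e,\bar f)$. The components along $e_I$ are the $x^I$. By (H3) and the homogeneity of the period domain, there is a polydisc in $(x,u)$, of radius independent of $p$, on which $F^2$ is the graph of a matrix $T$ over $\operatorname{span}(e,f)$, with

$$|T|\le1,\qquad T(p)=O(\eta),\qquad|dT|\le C(|dx|+|du|).\tag{A.5}$$

Hence $|dZ|\le C(|dx|+|d\xi|)$, so $(x,\xi)$ are local coordinates, and (A.4) becomes

$$|du|\le C\eta\,(|dx|+|d\xi|).\tag{A.6}$$

By (A.6), every radial segment in the region $|x|<\rho$, $|\xi|<c/\eta$ lifts without leaving the polydisc. The coordinates therefore cover this region. For bounded $\xi$ we get $m,q=O(\eta)$, and so $\operatorname{pr}Z=\operatorname{pr}a(x)+O(\eta)$.

It remains to bound the components of $Z-Z(p)$ along $\bar f_j$. Equations (A.5) and (A.6) give $\partial_\xi T=O(\eta)$, that is, $\partial_\xi\partial_xZ=O(\eta)$ and $\partial_\xi\partial_\xi Z=O(\eta)$. Integrating from $p$, we find $\partial_{\xi^j}Z=f_j+O(\eta)$ for bounded $\xi$. Since $\mathcal L$ is Lagrangian,

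$$\langle f_j,dZ\rangle=\langle f_j-\partial_{\xi^j}Z,dZ\rangle=O(\eta).$$

One more integration proves (2.5). The errors are holomorphic, so by Cauchy's estimates their derivatives are also $O(\eta)$ after shrinking $\rho$.

## B. Construction of the D-instanton corrected metric

### B.1 Solution of the integral equation

The idea of iterating at large $\mu$ is due to [4]. To obtain bounds that do not depend on the angles between rays, we work with holomorphic functions on the sectors

$$S_\gamma=\{t:|\arg t-\arg\ell_\gamma|<\pi/6\}.$$

Let $h$ be holomorphic on $S_{\gamma'}$ with $|h(t)|\le Me^{-|t|-1/|t|}$, and put

$$\mathcal C h(t)=\int_{\ell_{\gamma'}}\frac{dt'}{t'}\,G(t,t')\,h(t').$$

If $t$ is within an angle $\pi/12$ of the ray, rotate the contour by $\pi/12$ away from $t$. In all cases the angle between $t$ and $t'$ is then at least $\pi/12$, so $|G|\le\cot(\pi/24)$. Hence

$$|\mathcal Ch(t)|\le CM\tag{B.1}$$

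for all $t\notin\ell_{\gamma'}$, with an absolute constant.

The same bound holds for the analytic continuation of $\mathcal Ch$ from any other ray $\ell_\gamma$ to the whole of $S_\gamma$. Indeed, a point of $S_\gamma$ lying beyond $\ell_{\gamma'}$ belongs to $S_{\gamma'}$, and the continuation only adds the residue $\pm4\pi i\,h(t)$.

Now regard the restrictions of $Z$, $\bar Z$ and $\theta$ to $\Gamma_{\rm rig}$ as independent complex parameters. We require $Z-a_*$, $\bar Z-\bar a_*$ and $\operatorname{Im}\theta$ to have norm less than $\mu/6$ as functionals on $V_{\rm rig}$. For $\Omega(\gamma)\ne0$ write

$$\langle\gamma,\Xi\rangle=\Xi^{\rm sf}_\gamma+Y_\gamma,\qquad\Xi^{\rm sf}_\gamma=\theta_\gamma+Z_\gamma/t-\bar Z_\gamma t.$$

We seek $Y_\gamma$ holomorphic on $S_\gamma$, in the ball $\sup_{\gamma,t}|Y_\gamma(t)|/\|\gamma\|\le\mu/6$. Equation (2.6) reads

$$Y_\gamma(t)=\sum_{\gamma'}\langle\gamma,\gamma'\rangle\int_{\gamma'}G(t,t')L_{\gamma'}(t'),\tag{B.2}$$

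where each term is continued from $\ell_\gamma$ to $S_\gamma$. Terms with coinciding rays vanish by (B).

Since $\cos(\pi/6)-1/3>1/2$, on this ball we have

$$\big|e^{-2\pi i(\Xi_\gamma^{\rm sf}+Y_\gamma)}\big|\le e^{-\pi\mu\|\gamma\|(|t|+1/|t|)}\le e^{-\pi\mu\|\gamma\|}\,e^{-|t|-1/|t|}$$

for $t\in S_\gamma$ and $\pi\mu\ge2$. By (B.1), both the norm and the Lipschitz constant of the right side of (B.2) are at most

$$\varepsilon(\mu)=C\sum_\gamma|\Omega(\gamma)|\,\|\gamma\|^2e^{-\pi\mu\|\gamma\|}.$$

By (B), this tends to zero as $\mu\to\infty$. For large $\mu$ the map is thus a contraction of the ball. Its fixed point is a uniform limit of holomorphic functions of the parameters, and so is holomorphic in them. By Cauchy's estimates, the instanton terms in (2.8) are real analytic in the light data and of size $O(\varepsilon(\mu))$. The threshold for $\mu$ does not involve $p$.

Uniqueness gives two symmetries. For real parameters, $\overline{L_{-\gamma}(-1/\bar t)}=L_\gamma(t)$. Next, a small common phase rotation of $Z$ and $t$ gives a solution with all contours rotated. They can be rotated back by Cauchy's theorem, and uniqueness holds equally on slightly narrower sectors. It follows that $R$ preserves $\omega_3$ and acts on $\omega_+$ with eigenvalue $2i$, as (2.10) requires.

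### B.2 HK structure

When the rays are dense, (2.7) cannot be deduced by comparing the two sides of a ray, so we derive it directly. Fix $t$ on none of the countably many rays. Then (2.6) defines $\Xi(t)$, and (B.1) shows that all the series below converge absolutely.

The part of $\langle d\Xi\wedge d\Xi\rangle$ that is quadratic in the integrals is

$$\sum_{\gamma,\gamma'}\langle\gamma,\gamma'\rangle\int_\gamma\int_{\gamma'}G(t,t')G(t,t'')\,dL_\gamma(t')\wedge dL_{\gamma'}(t'').$$

Insert the identity

$$G(t,t')G(t,t'')=1+G(t,t')G(t',t'')+G(t,t'')G(t'',t').$$

Its last two terms contribute equally. By (B.2), the quadratic part equals

$$\langle dJ\wedge dJ\rangle+2\sum_\gamma\int_\gamma G(t,t')\,dL_\gamma\wedge dY_\gamma(t').$$

Since $L_\gamma$ is a function of $\Xi^{\rm sf}_\gamma+Y_\gamma$, we may replace $dY_\gamma$ by $-d\Xi^{\rm sf}_\gamma$. Adding the remaining parts, we obtain

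$$\langle d\Xi\wedge d\Xi\rangle=\langle d\Xi^{\rm sf}\wedge d\Xi^{\rm sf}\rangle+\langle dJ\wedge dJ\rangle+2\sum_\gamma\int_\gamma dL_\gamma\wedge G(t,t')\big(d\Xi^{\rm sf}_\gamma(t)-d\Xi^{\rm sf}_\gamma(t')\big).$$

Finally,

$$G(t,t')\big(d\Xi^{\rm sf}_\gamma(t)-d\Xi^{\rm sf}_\gamma(t')\big)=-\Big(\frac1t+\frac1{t'}\Big)dZ_\gamma-(t+t')\,d\bar Z_\gamma.$$

Together with the reality property, this proves (2.7) and (2.8).

The forms (2.8) are closed. The form (2.7) has rank at most $2n$ for infinitely many $t$, and hence for all $t$. Suppose that $\omega_+^n\wedge\bar\omega_+^n\ne0$. Then $\ker\omega_+$ is the $(0,1)$ space of an almost complex structure. Let $\mathsf A$ be the matrix of $\omega_+$, and let $\mathsf B$ and $\mathsf C$ be the $(2,0)$ and $(1,1)$ blocks of $\omega_3$. The rank condition says that a Schur complement vanishes:

$$t\bar{\mathsf B}-t^2\bar{\mathsf A}+t^2\,\mathsf C^T(\mathsf A+t\mathsf B)^{-1}\mathsf C=0.$$

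Thus $\mathsf B=0$ and $\bar{\mathsf A}=\mathsf C^T\mathsf A^{-1}\mathsf C$. Since $\bar{\mathsf C}=-\mathsf C^T$, this means $(\mathsf A^{-1}\mathsf C)\overline{(\mathsf A^{-1}\mathsf C)}=-1$, which is the quaternion relation. As the three forms are closed, they define a pseudo-HK metric by Hitchin's lemma [26, Lemma 6.8].

## C. Evaluation of the limit

**The rigid metric.** On $\mathcal M'_H$ the flavor parts of the light data are constant. The computation of §B.2 therefore applies with $V$ replaced by $P$ and $n$ by $n'$. Write $\vartheta=\vartheta^Ie_I+{\rm c.c.}$ At $x=0$, the classical terms give the metric $2\sum_I(|dx^I|^2+|d\vartheta^I|^2)$, independently of $\tau_2$. The instanton terms are $O(\varepsilon(\mu))$, uniformly in the real RR-fields. Hence $g'$ is a positive definite HK metric for large $\tau_2$ and small $\rho$. This proves part 1 of the theorem, and we now keep $\tau_2$ fixed.

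**The pseudo-HK metric.** On $\mathcal L\times V$ use the coordinates $(x,\xi)$ of §A.4, together with

$$\theta=\theta(p)+\vartheta+\chi^jf_j+\bar\chi^j\bar f_j,\qquad\vartheta\in P.$$

The $f_j$ pair to zero with $P$, and to $O(\eta)$ with fixed vectors of $V_{\rm f}$ by (A.2). Combined with $m,q=O(\eta)$, this shows that the light data differ from (2.11) by $O(\eta)$, with all derivatives. The instanton terms of $\omega_a$ and $\omega'_a$ therefore agree up to $O(\eta)$. The classical terms follow from (2.3) and (2.5), and we find

$$\begin{aligned}\omega_+&=\omega'_+-i\sum_j\epsilon_j\,d\xi^j\wedge d\bar\chi^j+O(\eta),\\ \omega_3&=\omega'_3+i\sum_j\epsilon_j\big(d\xi^j\wedge d\bar\xi^j+d\bar\chi^j\wedge d\chi^j\big)+O(\eta).\end{aligned}$$

For small $\eta$ the non-degeneracy condition of §B.2 holds. The metric is a smooth function of the three forms, so

$$g=g'+2\sum_j\epsilon_j\big(|d\xi^j|^2+|d\chi^j|^2\big)+O(\eta).\tag{C.1}$$

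**The QK metric.** Put $\lambda=|Z(p)|\ge c/\eta$. The vector field $R$ acts by $Z\mapsto2iZ$, so (2.4), (2.5) and (2.9) give

$$R=\lambda\big(2i\,\partial_{\xi^0}+{\rm c.c.}+O(\eta)\big),\qquad r=\tfrac14\lambda^2\big(1+O(\eta)\big).$$

By (C.1), $g(R,R)=-8\lambda^2(1+O(\eta))$ and $\varrho=2\lambda^2(1+O(\eta))$.

Choose $\beta$ by the Poincaré lemma on our chart. It is bounded with all derivatives, uniformly in $p$. Then $8r+\beta(R)=2\lambda^2(1+O(\eta))$, so all the conditions for (2.10) hold. Every term of (2.10) that contains $\beta$ is $O(1/\lambda)=O(\eta)$. What remains is

$$2r\,g_H=g+\frac1{4\lambda^2}\Big((R^\flat)^2+\sum_a(\iota_R\omega_a)^2\Big)+O(\eta).$$

The expression in brackets equals $g(R,R)$ times the restriction of $g$ to the quaternionic line spanned by $R$. Up to $O(\eta)$, this line is the $(\xi^0,\chi^0)$ factor of (C.1). Hence

$$2r\,g_H=g+4\big(|d\xi^0|^2+|d\chi^0|^2\big)+O(\eta).$$

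The added term reverses the only negative sign in (C.1). Since $r=r(p)(1+O(\eta))$ with all derivatives, we obtain (2.12). Positivity of $g_H$ follows for small $\eta$, which completes the proof.

## References

[1] H. Ooguri and C. Vafa, *Summing up D-instantons*, hep-th/9608079; F. Saueressig and S. Vandoren, *Conifold singularities, resumming instantons and non-perturbative mirror symmetry*, arXiv:0704.2229.

[2] B. Haghighat and S. Vandoren, *Five-dimensional gauge theory and compactification on a torus*, arXiv:1107.2847.

[3] S. Alexandrov, S. Banerjee and P. Longhi, *Rigid limit for hypermultiplets and five-dimensional gauge theories*, arXiv:1710.10665.

[4] D. Gaiotto, G. Moore and A. Neitzke, *Four-dimensional wall-crossing via three-dimensional field theory*, arXiv:0807.4723.

[5] F. Marchesano, L. Melotti and L. Paoloni, *On the moduli space curvature at infinity*, arXiv:2311.07979.

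[6] F. Marchesano, L. Melotti and M. Wiesner, *Asymptotic curvature divergences and non-gravitational theories*, arXiv:2409.02991.

[7] T. Grimm, E. Palti and I. Valenzuela, *Infinite distances in field space and massless towers of states*, arXiv:1802.08264; T. Grimm, C. Li and E. Palti, *Infinite distance networks in field space and charge orbits*, arXiv:1811.02571.

[8] A. Castellano, F. Marchesano and L. Paoloni, *Curvature divergences and gravity decoupling in Calabi–Yau rigid limits*, arXiv:2602.04957; C. Aoufia, G. Casas and F. Marchesano, *Gravity decoupling and axionic shift symmetries*, arXiv:2605.28938.

[9] F. Marchesano and M. Wiesner, *Instantons and infinite distances*, arXiv:1904.04848; F. Baume, F. Marchesano and M. Wiesner, *Instanton corrections and emergent strings*, arXiv:1912.02218.

[10] V. Cortés and I. Tulli, *Quaternionic Kähler metrics associated to special Kähler manifolds with mutually local variations of BPS structures*, arXiv:2105.09011.

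[11] S. Filippini, M. Garcia-Fernandez and J. Stoppa, *Stability data, irregular connections and tropical curves*, arXiv:1403.7404; C. Garza, *A construction of hyperkähler metrics through Riemann–Hilbert problems I*, arXiv:1701.08188.

[12] L. Fredrickson and M. Zimet, *Hyper-Kähler manifolds from Riemann–Hilbert problems I: Ooguri–Vafa-like model geometries*, arXiv:2501.01675.

[13] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. 22 (1973) 211.

[14] B. Bastian, T. Grimm and D. van de Heisteeg, *Modeling general asymptotic Calabi–Yau periods*, arXiv:2105.02232.

[15] B. Pioline and S. Vandoren, *Large D-instanton effects in string theory*, arXiv:0904.2303.

[16] M. Kontsevich and Y. Soibelman, *Stability structures, motivic Donaldson–Thomas invariants and cluster transformations*, arXiv:0811.2435.

[17] T. Bridgeland, *Riemann–Hilbert problems from Donaldson–Thomas theory*, arXiv:1611.03697.

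[18] S. Alexandrov, B. Pioline, F. Saueressig and S. Vandoren, *D-instantons and twistors*, arXiv:0812.4219; S. Alexandrov, *D-instantons and twistors: some exact results*, arXiv:0902.2761.

[19] A. Haydys, *HyperKähler and quaternionic Kähler manifolds with $S^1$-symmetries*, J. Geom. Phys. 58 (2008) 293; S. Alexandrov, D. Persson and B. Pioline, *Wall-crossing, Rogers dilogarithm, and the QK/HK correspondence*, arXiv:1110.0466.

[20] D. Alekseevsky, V. Cortés, M. Dyckmanns and T. Mohaupt, *Quaternionic Kähler metrics associated with special Kähler manifolds*, arXiv:1305.3549.

[21] J. Kollár and S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[22] G. Ravindra and V. Srinivas, *The Grothendieck–Lefschetz theorem for normal projective varieties*, math/0511134.

[23] K. Intriligator, *Compactified little string theories and compact moduli spaces of vacua*, hep-th/9909219.

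[24] E. Cattani, A. Kaplan and W. Schmid, *Degeneration of Hodge structures*, Ann. Math. 123 (1986) 457.

[25] M. Kashiwara, *The asymptotic behavior of a variation of polarized Hodge structure*, Publ. RIMS 21 (1985) 853.

[26] N. Hitchin, *The self-duality equations on a Riemann surface*, Proc. London Math. Soc. 55 (1987) 59.
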